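\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cl}{cl}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity of Single-Server Private Information Retrieval With Side Information and Multiple Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval from a single server that stores $K$
messages. The user already knows $M$ messages and wants $D$ others. Joint
privacy hides the set of demands, while individual privacy hides whether any
given message is demanded. Under individual privacy, we prove that every
scheme, linear or not, downloads at least $KD/(D+M)$ messages. This determines
the capacity whenever $(D+M)/\gcd(D,M)$ divides $K$. Under joint privacy, the
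best known bounds differ by a factor of $2$ even for large $K$. We derive a new
converse, valid for all codes, that closes this gap asymptotically. When $K$
and then $M/D$ grow, the optimal download is $(3/2+o(1))KD/M$ for $D=2$, and it
lies between $(2-1/D-o(1))KD/M$ and $2KD/M$ for every $D$. For arbitrary $K$, we
give a scheme that is optimal within a factor of $O(\log D)$. The joint-privacy
bounds also hold for the redundancy of codes with cooperative locality.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) was introduced by Chor \emph{et
al.}~\cite{Chor}. A user retrieves one of $K$ messages without revealing its
index, and with a single server this requires downloading all $K$ messages.
Kadhe \emph{et al.}~\cite{Kadhe} showed that side information changes the
picture. If the user knows $M$ messages whose indices are unknown to the
server, then the optimal download is $\lceil K/(M+1)\rceil$ messages.

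A user often needs several messages at once. The problem with $D$ demands was
posed in~\cite{HGKRS,LiGastpar} under \emph{joint privacy}, which hides the
whole demand set. For $D>M$, the optimal download is $K-M$~\cite{HGKRS}. For
$D\le M$, the scheme in~\cite{HGKRS} partitions the messages and applies an MDS
code to each part. For large $K$, it downloads about $KD/(D+\lfloor M/D\rfloor)$
messages. A similar scheme was claimed to be optimal in~\cite{LiGastpar}, but
the codes in Section~\ref{sec:ach} download less.

It was shown in~\cite{KHSK} that this problem is closely tied to codes with
\emph{cooperative locality}, in which any $D$ erased symbols can be repaired
from $M$ other symbols. These codes were introduced by Rawat \emph{et
al.}~\cite{Rawat}. They proved that the relative redundancy is at least
$D/(M+D)$, and they built codes from graphs of large girth whose relative
redundancy is about $2D/(M+D)$. Tight rate bounds are known for linear codes
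that repair erasures one at a time, each from a bounded number of
symbols~\cite{PLK,BKK}. Those bounds do not apply to cooperative repair, where
the $M$ reads can be shared freely among the erasures. To our knowledge, the
factor of $2$ has remained open both for the codes and for the PIR problem.

A weaker requirement, \emph{individual privacy}, was introduced
in~\cite{IPIR1}. It asks only that every message be equally likely to be among
the demands. Converse bounds for general schemes were obtained for special
values of $D$ and $M$ in~\cite{IPIR1,IPIR2}. In~\cite{IPIR3}, linear schemes
were shown to download at least $KD/(D+M)$ messages, and this value was achieved
under a divisibility condition. Whether nonlinear schemes can do better was
left open.

Our approach has a parallel in demand-private coded caching. Building on the virtual
users of~\cite{Gurjarpadhye}, Lu \emph{et al.}~\cite{Lu} represent a user with
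several demands by several single-demand virtual users. The real user holds the
union of their caches, and a random relabeling of the files hides the
assignment. The two-user converse in~\cite{Lu} uses privacy to exchange one
demand for another inside an entropy term. A similar representation appears here in both
directions. It describes retrieval schemes, and, more importantly, we prove that it
is forced. For large $K$, every jointly private scheme serves almost all
messages through single-demand virtual users, each of which has only
$\lfloor M/D\rfloor$ side-information messages of its own.

\subsection{Contributions}
Our results are as follows.
\begin{enumerate}
\item Under individual privacy, we prove the bound $KD/(D+M)$ for all schemes
and all $K$, $D$, and $M$. This answers the question left open
in~\cite{IPIR3}.

\item Under joint privacy, we prove a converse for large $K$ that exceeds the
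known bound by a factor approaching $2-1/D$. It combines the forced
single-demand virtual users with a second family of virtual users, each of which
has $D$ demands.

\item We give a jointly private scheme that asymptotically matches this converse
for $D=2$. As $D$ grows, the converse matches the graph-based codes
of~\cite{Rawat}. For fixed $D\ge3$, we do not determine the leading constant
exactly: it lies in $[2-1/D,2]$.

\item For arbitrary $K$, we give a jointly private scheme that is optimal within
a factor of $3\lfloor\log_2D\rfloor+9$.
\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem, and Section~\ref{sec:main} states
the results with proof sketches. Sections~\ref{sec:ach}--\ref{sec:joint} contain
the proofs, and Section~\ref{sec:concl} concludes. Two proofs are deferred to
the appendices.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $W_B=(W_k)_{k\in B}$. For $x\in\mathbb R^K$ and
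$B\subseteq[K]$, we write $x(B)=\sum_{k\in B}x_k$. A set of size $D$ is called a
$D$-set. Entropies are in base $q$. Throughout the paper,
\begin{align*}
r=\left\lfloor \frac MD\right\rfloor,\qquad \lambda=\frac{D}{D+M}.
\end{align*}

\section{System Model}\label{sec:model}
Let $K$, $D$, and $M$ be positive integers with $K\ge D+M$. The server stores
$W=(W_1,\dots,W_K)$, where the messages are independent and uniform over
$\mathbb F_q^F$. The user has a demand set $\mathbf T$ of size $D$ and a
side-information set $\mathbf S$ of size $M$. The pair $(\mathbf T,\mathbf S)$ is
uniform over all disjoint pairs of subsets of $[K]$ with these sizes. The user
knows $W_{\mathbf S}$.

\subsubsection*{Query Phase}
The user generates a query $Q$ from $(\mathbf T,\mathbf S)$ and private
randomness. The query takes finitely many values, and $(\mathbf T,\mathbf S,Q)$
is independent of $W$.

\subsubsection*{Answer Phase}
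The server returns an answer $A$, which is an arbitrary function of $Q$ and $W$.
Correctness requires
\begin{align}\label{eq:correct}
H(W_{\mathbf T}\mid A,Q,W_{\mathbf S},\mathbf T,\mathbf S)=0 .
\end{align}
The two privacy constraints are
\begin{align}
\text{[Joint]}\quad & I(\mathbf T;Q)=0,\label{eq:joint}\\
\text{[Individual]}\quad & \Pr(k\in\mathbf T\mid Q=\phi)=D/K,\label{eq:indiv}
\end{align}
where \eqref{eq:indiv} must hold for all $k\in[K]$ and all query values $\phi$
of positive probability. Neither constraint protects $\mathbf S$.

A download $R$ is achievable if, for some $q$ and $F$, there is a correct and
private scheme with $H(A\mid Q)\le RF$. Let $R^{\mathrm J}_{K,D,M}$ and
$R^{\mathrm I}_{K,D,M}$ be the infima of the achievable downloads under
\eqref{eq:joint} and \eqref{eq:indiv}, respectively. The capacities are
$D/R^{\mathrm J}_{K,D,M}$ and $D/R^{\mathrm I}_{K,D,M}$.

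\begin{remark}
Joint privacy implies individual privacy, so
$R^{\mathrm J}_{K,D,M}\ge R^{\mathrm I}_{K,D,M}$. The case $D>M$ of joint privacy
is solved in~\cite{HGKRS}. We therefore assume $D\le M$, i.e., $r\ge1$, in all
statements about joint privacy. All schemes in this paper have answers of fixed
length.
\end{remark}

\section{Main Results}\label{sec:main}
We start with achievability under joint privacy.

\begin{theorem}\label{th:ach}
Let $D\le M$. The following bounds hold, where the $O(1)$ terms depend only on
$D$ and $M$.
\begin{enumerate}
\item For all $K\ge D+M$,
\begin{align*}
R^{\mathrm J}_{K,D,M}\le\big(2\lfloor\log_2D\rfloor+6\big)\frac{K}{r+1}.
\end{align*}
\item $R^{\mathrm J}_{K,D,M}\le \dfrac{2K}{r+1}+O(1)$.
\item For $D=2$, $R^{\mathrm J}_{K,2,M}\le\dfrac{3K}{2(r+1)}+O(1)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
We design a fixed linear code in which any $D$ messages can be decoded with $r$
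side-information messages per demand. A random relabeling of the messages then
makes the code private. See Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{remark}
Part~2 follows from~\cite{Rawat,KHSK} and is included for completeness. The
codes in Parts~1 and~3 use nested local groups, in the spirit of hierarchical
locality~\cite{Sasidharan}.
\end{remark}

The next theorem concerns individual privacy.

\begin{theorem}\label{th:indiv}
For all $K$, $D$, and $M$,
\begin{align}\label{eq:indivbound}
R^{\mathrm I}_{K,D,M}\ge\frac{KD}{D+M}.
\end{align}
Equality holds if $(D+M)/\gcd(D,M)$ divides $K$, in which case the capacity is
$(D+M)/K$. Moreover, $R^{\mathrm I}_{K,D,M}<KD/(D+M)+M$ whenever
$K\ge D(D+M)$.
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
For a fixed query, we divide the entropy of the answer into shares
$y_1,\dots,y_K$, one for each message. The shares are chosen so that every
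demand set $T$ consistent with the query satisfies
$\sum_{k\in T}1/y_k\le D+M$. Averaging over $T$ and applying the Cauchy--Schwarz
inequality gives \eqref{eq:indivbound}. See Section~\ref{sec:indiv}.
\end{IEEEproof}

\begin{remark}
The new part of Theorem~\ref{th:indiv} is the converse for nonlinear schemes.
The converse for linear schemes and the achievability in the divisible case are
given in~\cite{IPIR3}.
\end{remark}

We now present the converse under joint privacy. Define
\begin{align*}
\underline\delta=\liminf_{K\to\infty}\frac{R^{\mathrm J}_{K,D,M}}{K},\qquad
\overline\delta=\limsup_{K\to\infty}\frac{R^{\mathrm J}_{K,D,M}}{K}.
\end{align*}

\begin{theorem}\label{th:joint}
For all $D\le M$, we have $\underline\delta\ge 1/(r+1)$ and
\begin{align}\label{eq:jointbound}
\underline\delta\ge\frac{D}{D+M}\left(2-\frac1D-\frac{2+2\ln(r+1)}{r+1}\right).
\end{align}
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
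We first show that, once a vanishing fraction of the messages is revealed, every
other message can be decoded from the answer and $r$ messages. We then cover the
messages by such local decoding sets. If most messages are covered twice, there
are about $2K/(r+1)$ sets, and each contributes one message to the download.
Otherwise, many messages are covered exactly once. We let virtual users demand
$D$ of these messages from as few sets as possible. This gains $D$ messages per
virtual user and loses only the sets involved. See Section~\ref{sec:joint}.
\end{IEEEproof}

Combining the three theorems gives the following characterization.

\begin{theorem}\label{th:gap}
Let $D\le M$.
\begin{enumerate}
\item For all $K\ge D+M$, the scheme in Part~1 of Theorem~\ref{th:ach} is optimal
within a factor of $3\lfloor\log_2D\rfloor+9$.
\item With $\epsilon_r=(4+2\ln(r+1))/(r+1)$,
\begin{align*}
2-\frac1D-\epsilon_r\le\frac MD\,\underline\delta\le\frac MD\,\overline\delta\le
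\begin{cases}3/2,& D=2,\\ 2,& D\ge3.\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
Both parts are direct comparisons of the preceding bounds. See
Appendix~\ref{app:gap}.
\end{IEEEproof}

\begin{remark}
Let $K$ and then $M/D$ tend to infinity. The joint-privacy capacity is
$(1+o(1))\,2M/(3K)$ for $D=2$, and it is $(1+o(1))\,M/(2K)$ if $D$ also tends to
infinity. By Theorem~\ref{th:indiv}, joint privacy costs $3/2$ and $2$ times as
much as individual privacy in these two cases. Table~\ref{tab:compare} compares
the results with earlier bounds.
\end{remark}

\begin{table}[t]
\centering
\caption{Bounds on $\frac{M}{KD}R^{\mathrm J}_{K,D,M}$ for Fixed $D$, as $K\to\infty$ and Then $M\to\infty$}
\label{tab:compare}
\begin{tabular}{|c|c|c|}
\hline
 & $D=2$ & $D\ge3$\\ \hline
Partition scheme \cite{HGKRS} & $\le 2$ & $\le D$\\ \hline
Cooperative locality \cite{Rawat,KHSK} & $[1,\,2]$ & $[1,\,2]$\\ \hline
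This paper & $3/2$ & $[2-1/D,\,2]$\\ \hline
\end{tabular}
\end{table}

\begin{remark}[Codes with cooperative locality]
The proof of Theorem~\ref{th:joint} uses only the closure property stated in
Lemma~\ref{le:virtual}. That property holds for any code
$\mathcal C\subseteq\Sigma^K$ in which every $D$ symbols are determined by $M$
others. The proof finds a set $E$ of symbols that is determined by its
complement, so $|\mathcal C|\le|\Sigma|^{K-|E|}$. In the other direction, the
matrices constructed for Theorem~\ref{th:ach} are parity-check matrices of such
codes. Hence, Theorem~\ref{th:joint} and Part~2 of Theorem~\ref{th:gap} also
hold for the minimum relative redundancy in the problem of~\cite{Rawat}.
\end{remark}

\section{Proof of Theorem~\ref{th:ach}}\label{sec:ach}
We define a non-private problem, illustrate it with an example, and transform its
solutions into private schemes. We then construct the three codes.

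\subsection{The Non-Private Problem}
\begin{definition}
Let $\mathbf H\in\mathbb F_q^{R\times K}$, and let $T$ and $S$ be disjoint
subsets of $[K]$. The matrix $\mathbf H$ \emph{serves} $(T,S)$ if $W_T$ is a
function of $\mathbf HW$ and $W_S$.
\end{definition}

If $\mathbf H$ serves $(T,S)$ and $|S|<M$, then $S$ can be enlarged to an $M$-set
disjoint from $T$, because $K\ge D+M$. It therefore suffices to bound $|S|$ by
$M$.

We take $q$ large enough that the required Cauchy matrices exist. Every square
submatrix of a Cauchy matrix is invertible. Thus, $j$ Cauchy combinations of a
block of messages determine any $j$ or fewer of those messages from the rest of
the block.

\subsection{Motivating Example: $K=16$, $D=2$, $M=6$}
Here $r=3$. Split $[16]$ into the blocks $[8]$ and $\{9,\dots,16\}$, and split
each block into two halves of four consecutive indices. Work over $\mathbb F_5$,
and let $\alpha_k=k\bmod4$. The answer consists of the sum of each half, together
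with $\sum_k\alpha_kW_k$ over each block. The download is $6$, whereas parts of
size $D+r=5$ with two parities each require $7$.

For $T=\{1,9\}$, the user acts as two virtual users with side information
$\{2,3,4\}$ and $\{10,11,12\}$, and it holds the union of these sets. For
$T=\{1,2\}$, the user holds $\{3,\dots,8\}$. It obtains $W_1+W_2$ and
$W_1+2W_2$, from which it decodes both messages.

\subsection{From Non-Private Codes to Private Retrieval}
The following lemma is the relabeling argument of~\cite{KHSK,Lu}, in a form that
covers both privacy constraints.

\begin{lemma}\label{le:transform}
Let $(T',S')$ be a random pair of disjoint subsets of $[K]$ of sizes $D$ and $M$.
Suppose that $\mathbf H\in\mathbb F_q^{R\times K}$ serves every realization of
$(T',S')$.
\begin{enumerate}
\item If $T'$ is uniform over the $D$-sets, then $R^{\mathrm J}_{K,D,M}\le R$.
\item If $\Pr(k\in T')=D/K$ for all $k$, then $R^{\mathrm I}_{K,D,M}\le R$.
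\end{enumerate}
\end{lemma}

The user draws $(T',S')$ independently of $(\mathbf T,\mathbf S)$. It then sends
a permutation $Q$ of $[K]$, chosen uniformly among those with $Q(\mathbf T)=T'$
and $Q(\mathbf S)=S'$. The server forms $W'$ by setting $W'_{Q(k)}=W_k$, and it
returns $\mathbf HW'$.

\subsubsection*{Proof of Correctness}
The user knows $W'_{S'}=W_{\mathbf S}$. Since $\mathbf H$ serves $(T',S')$, it
decodes $W'_{T'}=W_{\mathbf T}$.

\subsubsection*{Proof of Privacy}
Let $c=D!\,M!\,(K-D-M)!$. There are $K!/c$ values of $(\mathbf T,\mathbf S)$, and
$c$ permutations are admissible for each of them. Hence, for every permutation
$\pi$ and every pair $(T,S)$,
\begin{align*}
\Pr(Q=\pi,T'=T,S'=S)=\Pr(T'=T,S'=S)\cdot\frac{c}{K!}\cdot\frac1c .
\end{align*}
Thus, $Q$ is independent of $T'$. Given $Q=\pi$, the demand set
$\mathbf T=\pi^{-1}(T')$ is uniform in Part~1 and has uniform marginals in
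Part~2. This proves Lemma~\ref{le:transform}.

\subsection{Completion of the Proof of Theorem~\ref{th:ach}}
By Lemma~\ref{le:transform}, it suffices to construct a matrix that serves every
$D$-set $T$ with some set $S$ of size at most $Dr\le M$.

\subsubsection{Proof of Part 1}
Let $h=\lfloor\log_2D\rfloor$. For $i=0,\dots,h$, split $[K]$ into consecutive
\emph{level-$i$ blocks} of length $2^i(r+1)$, where the last block may be
shorter. For $i<h$, each level-$i$ block lies in one level-$(i+1)$ block, its
parent. Send $2^{i+1}-1$ Cauchy combinations of each level-$i$ block.

Fix $T$. Call a level-$i$ block \emph{heavy} if it contains at least $2^i$
elements of $T$. Every element of $T$ lies in a heavy level-$0$ block. Therefore,
the heavy blocks with no heavy ancestor are disjoint and cover $T$.

Such a block at level $i$ contains fewer than $2^{i+1}$ elements of $T$. For
$i<h$, this holds because its parent is not heavy. For $i=h$, it holds because
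$D<2^{h+1}$. The demands in the block can thus be decoded from the rest of the
block. The length of a heavy block is at most $r+1$ times the number of demands
in it, so at most $Dr$ other messages are used in total.

The download is at most
\begin{align*}
\sum_{i=0}^h\Big(\frac{K}{2^i(r+1)}+1\Big)2^{i+1}\le\frac{2(h+1)K}{r+1}+4D .
\end{align*}
Since $K\ge D+M\ge D(r+1)$, the last term is at most $4K/(r+1)$.

\subsubsection{Proof of Part 2}
There is a finite $(r+1)$-regular graph of girth greater than
$D$~\cite{ErdosSachs}. Assign the messages to the edges of as many disjoint
copies of this graph as possible, and send the $O(1)$ remaining messages uncoded.
For every vertex, send the sum of the messages on its edges. The download is at
most $2K/(r+1)+O(1)$.

The demanded edges form a forest. As long as some of them are undecoded, there is
a vertex incident to exactly one undecoded demanded edge. A virtual user at that
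vertex decodes the edge from the $r$ other edges there. Each of these is either
already decoded or placed in $S$. Hence, $|S|\le Dr$.

\subsubsection{Proof of Part 3}
Split the messages into blocks of size $2(r+1)$, and send the $O(1)$ remaining
messages uncoded. Split each block into two halves. Send the sum of each half,
and send $\sum_k\alpha_kW_k$ over each block, where the $\alpha_k$ are distinct
within each half.

If the two demands lie in the same half, the other $2r$ messages of the block
leave two independent equations in the demands. Otherwise, each coded demand is
decoded from the other $r$ messages of its half. This completes the proof of
Theorem~\ref{th:ach}.

\section{Proof of Theorem~\ref{th:indiv}}\label{sec:indiv}
\subsection{Preliminaries}
Fix a query value $\phi$ of positive probability. For $B\subseteq[K]$, define
\begin{align*}
f(B)&=\frac1F H(W_B\mid A,Q=\phi),\\
\cl(B)&=\{k\in[K]: f(B\cup\{k\})=f(B)\}.
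\end{align*}
The function $f$ is monotone and submodular, with $f(\emptyset)=0$ and
$f(\{k\})\le1$. The set $\cl(B)$ indexes the messages that are determined by the
answer and $W_B$. Hence, $\cl$ is a closure operator: $B\subseteq\cl(B)$, and
$B'\subseteq\cl(B)$ implies $\cl(B')\subseteq\cl(B)$.

Given $Q=\phi$, the messages are uniform and $A$ is a function of them.
Therefore,
\begin{align}\label{eq:Rphi}
R_\phi:=\frac1FH(A\mid Q=\phi)=K-f([K]).
\end{align}
Since $H(A\mid Q)/F$ is the average of $R_\phi$, it suffices to bound $R_\phi$
from below for every $\phi$.

The next lemma says that a single answer must serve a whole family of virtual
users. It is the multiple-demand form of~\cite[Proposition~1]{Kadhe}.

\begin{lemma}\label{le:virtual}
If $\Pr(\mathbf T=T,\mathbf S=S\mid Q=\phi)>0$, then $T\subseteq\cl(S)$. In
particular, under joint privacy, every $D$-set $T$ has an $M$-set $S(T)$ with
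\begin{align}\label{eq:closure}
S(T)\cap T=\emptyset,\qquad T\subseteq\cl(S(T)).
\end{align}
\end{lemma}
\begin{IEEEproof}
Given $Q=\phi$, the pair $(W,A)$ is independent of $(\mathbf T,\mathbf S)$. Thus,
\eqref{eq:correct} gives $H(W_T\mid A,W_S,Q=\phi)=0$. Under \eqref{eq:joint},
every $D$-set has positive probability given $Q=\phi$.
\end{IEEEproof}

We also use the following property of the minimum-norm base of a polymatroid.

\begin{proposition}[Fujishige~\cite{Fujishige}]\label{pr:base}
Let $f$ be a monotone submodular function on the subsets of $[K]$ with
$f(\emptyset)=0$. There is an $x\in\mathbb R_{\ge0}^K$ such that $x(B)\le f(B)$
for all $B\subseteq[K]$, with equality for every set of the form
$B=\{k:x_k\le\tau\}$, $\tau\in\mathbb R$.
\end{proposition}

\subsection{Converse}
Let $x$ be given by Proposition~\ref{pr:base}, and let $y_k=1-x_k$. Since
$x_k\le f(\{k\})\le1$, we have $y_k\in[0,1]$. By \eqref{eq:Rphi},
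\begin{align}\label{eq:shares}
R_\phi=\sum_{k\in[K]}y_k .
\end{align}

\begin{lemma}\label{le:harmonic}
Let $T$ and $S$ be disjoint sets of sizes $D$ and $M$ with $T\subseteq\cl(S)$.
Then $y_k>0$ for all $k\in T$, and $\sum_{k\in T}1/y_k\le D+M$.
\end{lemma}
\begin{IEEEproof}
For $\sigma>0$, let $U=\{k:y_k<\sigma\}$ and $V=[K]\setminus U$. Then
\begin{align*}
x(V\cup S\cup T)&\overset{(a)}{\le}f(V\cup S\cup T)\overset{(b)}{=}f(V\cup S)\\
&\overset{(c)}{\le}f(V)+|S\cap U|\overset{(d)}{=}x(V)+|S\cap U|.
\end{align*}
Here $(a)$ and $(d)$ follow from Proposition~\ref{pr:base}, since
$V=\{k:x_k\le1-\sigma\}$. Step $(b)$ uses $T\subseteq\cl(S)$, and $(c)$ uses
submodularity and $f(\{k\})\le1$. Subtracting $x(V)+x(S\cap U)$ gives
\begin{align}\label{eq:level}
\sum_{k\in T:\,y_k<\sigma}(1-y_k)\le\sum_{k\in S:\,y_k<\sigma}y_k .
\end{align}

If $\sigma$ is smaller than every positive $y_k$, the right side of
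\eqref{eq:level} is zero. This shows that $y_k>0$ for all $k\in T$.

Next, integrate \eqref{eq:level} against $d\sigma/\sigma^2$ over $(0,\infty)$,
using $\int_y^\infty d\sigma/\sigma^2=1/y$. Each $k\in S$ contributes $1$ if
$y_k>0$, and $0$ otherwise. Hence, $\sum_{k\in T}(1-y_k)/y_k\le M$, which is the
claim.
\end{IEEEproof}

By \eqref{eq:indiv}, every $k$ lies in some demand set of positive probability
given $Q=\phi$. Lemmas~\ref{le:virtual} and~\ref{le:harmonic} then show that
every $y_k$ is positive. Averaging the inequality of Lemma~\ref{le:harmonic} over
the law of $(\mathbf T,\mathbf S)$ given $Q=\phi$ yields
\begin{align*}
\frac DK\sum_{k\in[K]}\frac1{y_k}\le D+M .
\end{align*}
By \eqref{eq:shares} and the Cauchy--Schwarz inequality,
\begin{align*}
R_\phi\ge\frac{K^2}{\sum_{k\in[K]}1/y_k}\ge\frac{KD}{D+M}.
\end{align*}
This proves \eqref{eq:indivbound}.

\subsection{Achievability}
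Let $g=\gcd(D,M)$, $s=(D+M)/g$, and $d=D/g$. Write $K=ts+\rho$ with
$0\le\rho<s$, so that $t\ge g$. Assume that $\rho=0$ or $K\ge D(D+M)$. In both
cases, $\rho D/K\le1$.

As in~\cite{IPIR3}, form $t$ groups of $s$ messages and send $d$ Cauchy
combinations of each group. Send the other $\rho$ messages uncoded. The download
is
\begin{align*}
td+\rho=\frac{KD}{D+M}+\frac{\rho M}{D+M}<\frac{KD}{D+M}+M .
\end{align*}

To draw $(T',S')$, choose $g$ distinct groups uniformly at random. Put $d$
uniformly chosen positions of each of them in $T'$, and put their other positions
in $S'$. Then, with probability $\rho D/K$, replace a uniformly chosen element of
$T'$ by a uniformly chosen uncoded position.

Each chosen group has exactly $d$ positions outside $S'$, so every realization is
served. Each uncoded position lies in $T'$ with probability $D/K$. By symmetry,
each coded position does so with probability $(D-\rho D/K)/(K-\rho)=D/K$.
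Lemma~\ref{le:transform} now completes the proof of Theorem~\ref{th:indiv}.

\section{Proof of Theorem~\ref{th:joint}}\label{sec:joint}
Fix a jointly private scheme and a query value $\phi$, and keep the notation of
Section~\ref{sec:indiv}. If $E\subseteq[K]$ satisfies $\cl([K]\setminus E)=[K]$,
then $f([K])=f([K]\setminus E)\le K-|E|$. By \eqref{eq:Rphi},
\begin{align}\label{eq:E}
R_\phi\ge|E| .
\end{align}
We construct a large set $E$ with this property.

\subsection{Single-Demand Virtual Users}
A priori, the set $S(T)$ in \eqref{eq:closure} need not split into parts that
serve the individual demands. The following lemma shows that, for large $K$, each
message can nevertheless be served with a $1/D$ share of the side information.

\begin{lemma}\label{le:local}
For every $\varepsilon\in(0,1)$, there is a $K_0$ depending only on $D$, $M$, and
$\varepsilon$ such that the following holds. If $K\ge K_0$ and $\cl$ satisfies
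\eqref{eq:closure} for all $D$-sets, then there is a set $B$ with
$|B|\le\varepsilon K$ such that every $k\notin B$ satisfies
\begin{align*}
k\in\cl(B\cup Y)\quad\text{for some } Y \text{ with } k\notin Y,\ |Y|\le r .
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

Fix $\varepsilon$ and $K\ge K_0$, and let $B$ be as in Lemma~\ref{le:local}. Let
$K'=K-|B|$, so that $K'\ge(1-\varepsilon)K$. We cover $[K]\setminus B$ greedily,
as in~\cite{Gopalan}. For $i=1,2,\dots$, choose an index
\begin{align}\label{eq:greedy}
k_i\notin B\cup C_1\cup\dots\cup C_{i-1}
\end{align}
and a set $C_i\subseteq[K]\setminus B$ with
\begin{align}\label{eq:check}
k_i\in C_i,\quad |C_i|\le r+1,\quad k_i\in\cl\big(B\cup(C_i\setminus\{k_i\})\big).
\end{align}
Stop when $C_1,\dots,C_n$ cover $[K]\setminus B$.

Let $P_i$ be the set of indices that lie in $C_i$ and in no other $C_j$, and let
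$P=P_1\cup\dots\cup P_n$. Every index outside $B\cup P$ is covered at least twice.
Counting incidences as in~\cite{PLK}, we obtain
\begin{align}\label{eq:count}
n(r+1)\ge2K'-|P|\ge K'.
\end{align}

\subsection{Virtual Users With $D$ Demands}
We now add virtual users whose demands lie in $P$.

\begin{lemma}\label{le:chain}
Let $b\ge0$, and let $T_1,\dots,T_b$ be $D$-sets such that, for every $j$,
\begin{align}\label{eq:Tj}
T_j\subseteq P\setminus\bigcup_{l<j}\big(T_l\cup S(T_l)\big).
\end{align}
Let $I$ be the set of all $i\in[n]$ for which $P_i$ meets some $T_j$. Then
$R_\phi\ge n-|I|+bD$.
\end{lemma}
\begin{IEEEproof}
Let $E=\{k_i:i\notin I\}\cup T_1\cup\dots\cup T_b$. An element of $T_j$ lies in
exactly one set $C_i$, and that $i$ belongs to $I$. Hence,
\begin{align}\label{eq:avoid}
C_i\cap T_j=\emptyset\quad\text{for all } i\notin I \text{ and all } j .
\end{align}
Together with \eqref{eq:greedy} and \eqref{eq:Tj}, this gives $|E|=n-|I|+bD$.
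Also, $E\cap B=\emptyset$. Let $Z=\cl([K]\setminus E)$. We show that
$E\subseteq Z$.

First consider the indices $i\notin I$ in increasing order. By \eqref{eq:greedy}
and \eqref{eq:avoid}, the only elements of $E$ in $C_i\setminus\{k_i\}$ are
indices $k_l$ with $l<i$ and $l\notin I$. These are already in $Z$, so
$k_i\in Z$ by \eqref{eq:check}.

Next consider $j=1,\dots,b$ in increasing order. By \eqref{eq:closure} and
\eqref{eq:Tj}, the set $S(T_j)$ is disjoint from $T_j,\dots,T_b$. Therefore,
$S(T_j)\subseteq Z$, and so $T_j\subseteq Z$. The lemma now follows from
\eqref{eq:E}.
\end{IEEEproof}

The next lemma chooses the sets $T_j$ so that $I$ is small.

\begin{lemma}\label{le:gain}
We have
\begin{align}\label{eq:gain}
R_\phi\ge n+\lambda\Big(1-\frac1D\Big)|P|-\lambda n\big(1+\ln(r+1)\big)-D .
\end{align}
\end{lemma}
\begin{IEEEproof}
If $|P|<n$, the right side is at most $n$, and Lemma~\ref{le:chain} with $b=0$
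gives the claim. Otherwise, let
\begin{align*}
b=\left\lfloor\frac{|P|-n}{D+M}\right\rfloor,\qquad v_j=|P|-(j-1)(D+M).
\end{align*}
For $j\le b$, we have $v_j\ge n+D+M$.

Suppose that $T_1,\dots,T_{j-1}$ have been chosen, and call the elements of the
right side of \eqref{eq:Tj} \emph{available}. At least $v_j$ elements are
available. Let $m_j=\lceil Dn/v_j\rceil$, which is at most $n$. Among
$P_1,\dots,P_n$, the $m_j$ sets with the most available elements together contain
at least $m_jv_j/n\ge D$ of them. Choose $T_j$ among these elements.

This choice gives
\begin{align*}
|I|&\le b+\sum_{j=1}^b\frac{Dn}{v_j}
\overset{(a)}{\le}b+\lambda n\int_n^{|P|}\frac{du}{u}\\
&\overset{(b)}{\le}b+\lambda n\ln(r+1).
\end{align*}
Step $(a)$ holds because the intervals $[v_j-D-M,v_j]$ have disjoint interiors
and lie in $[n,|P|]$. Step $(b)$ uses $|P|\le n(r+1)$. By Lemma~\ref{le:chain},
\begin{align*}
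R_\phi\ge n+b(D-1)-\lambda n\ln(r+1).
\end{align*}
Finally, $b(D-1)\ge\lambda(1-1/D)(|P|-n)-D$, which yields \eqref{eq:gain}.
\end{IEEEproof}

\subsection{Completion of the Proof of Theorem~\ref{th:joint}}
Lemma~\ref{le:chain} with $b=0$ and \eqref{eq:count} give
\begin{align}\label{eq:first}
R_\phi\ge n\ge\frac{K'}{r+1}.
\end{align}
Note that $\lambda\le1/(r+1)$. If $n>2K'/(r+1)$, then $R_\phi>2\lambda K'$.
Otherwise,
\begin{align}
R_\phi&\overset{(a)}{\ge}\lambda(2K'-|P|)+\lambda\Big(1-\frac1D\Big)|P|\nonumber\\
&\qquad-\lambda K'\,\frac{2+2\ln(r+1)}{r+1}-D\nonumber\\
&\overset{(b)}{\ge}\lambda K'\left(2-\frac1D-\frac{2+2\ln(r+1)}{r+1}\right)-D .
\label{eq:second}
\end{align}
Step $(a)$ follows from \eqref{eq:gain}, with \eqref{eq:count} applied to its
first term and $n\le2K'/(r+1)$ applied to its third term. Step $(b)$ uses
$|P|\le K'$. Thus, \eqref{eq:second} holds in both cases.

The bounds \eqref{eq:first} and \eqref{eq:second} hold for every scheme and every
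$\phi$, with $K'\ge(1-\varepsilon)K$. We may assume that the bracket in
\eqref{eq:second} is positive, since \eqref{eq:jointbound} is trivial otherwise.
Averaging over $\phi$, dividing by $K$, and letting $K\to\infty$ and then
$\varepsilon\to0$ completes the proof of Theorem~\ref{th:joint}.

\section{Conclusions}\label{sec:concl}
We studied single-server PIR with side information and multiple demands, allowing
arbitrary coding at the server. Under individual privacy, we showed that the
converse known for linear schemes holds for all schemes, which gives the capacity
in the divisible case. Under joint privacy, we determined the leading term of the
optimal download for large $K$ and $M/D$, both for $D=2$ and for growing $D$.

Two questions about joint privacy remain open. For fixed $D\ge3$, the leading
constant is known only to lie in $[2-1/D,2]$. In addition, our proof of
Lemma~\ref{le:local} needs $K$ to be at least exponential in $M$. For smaller
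$K$, our bounds agree only up to a factor of $O(\log D)$.

\appendices
\section{Proof of Lemma~\ref{le:local}}\label{app:local}
The proof is a sunflower argument. It uses the standard fact that a random set is
likely to contain one of many disjoint petals; see, e.g.,~\cite{Rossman}.

For $B\subseteq[K]$, let $\Omega(B)$ be the set of all $k\notin B$ for which no
set $Y$ with $k\notin Y$ and $|Y|\le r$ satisfies $k\in\cl(B\cup Y)$. If
$B\subseteq B'$, then $\Omega(B')\subseteq\Omega(B)$. Choose $B_0$ to minimize
\begin{align*}
\Phi(B)=|B|+\frac\varepsilon2|\Omega(B)| .
\end{align*}
Since $\Phi(\emptyset)\le\varepsilon K/2$, we have $|B_0|\le\varepsilon K/2$.

Let $\Omega=\Omega(B_0)$ and $\omega=|\Omega|$. If $\omega\le\varepsilon K/2$,
then $B=B_0\cup\Omega$ satisfies the lemma. We assume $\omega>\varepsilon K/2$ and
derive a contradiction for large $K$. In particular, we may assume
$\omega\ge\max\{D,2\}$.

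Set $\beta=\varepsilon^2/(64D)$. Choose $\eta>0$, depending only on $D$, $M$, and
$\varepsilon$, so small that
\begin{align}\label{eq:eta}
\eta\le\frac1{2D^2M},\qquad(1-\beta^M)^{m}\le\frac12,
\end{align}
where $m=\lceil1/(4DM\eta)\rceil$.

\subsubsection*{Step 1: Kernels}
Let $(a_1,\dots,a_D)$ be a uniformly random tuple of distinct elements of
$\Omega$, and let $S=S(\{a_1,\dots,a_D\})$. For $a\in\Omega$ and $y\in[K]$, define
\begin{align*}
p_a(y)=\Pr(y\in S\mid a_1=a),\qquad p(y)=\frac1\omega\sum_{a\in\Omega}p_a(y).
\end{align*}
Both functions sum to $M$ over $y$. Define
\begin{align*}
G=\{y:p(y)\ge\eta^3\},\qquad N_a=\{y\notin G:p_a(y)\ge\eta\},
\end{align*}
and call $N_a$ the \emph{kernel} of $a$. Then $|G|\le M/\eta^3$ and
$|N_a|\le M/\eta$.

Each $y\notin G$ lies in at most $\eta^2\omega$ kernels. Therefore, a given kernel
meets at most $M\eta\omega$ kernels, and for $i\ne j$,
\begin{align*}
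\Pr(N_{a_i}\cap N_{a_j}\ne\emptyset)\le\frac{M\eta\omega}{\omega-1}\le2M\eta .
\end{align*}
By the union bound and \eqref{eq:eta}, the kernels $N_{a_1},\dots,N_{a_D}$ are
pairwise disjoint with probability at least $1/2$.

In that event, $\sum_i|S\cap N_{a_i}|\le M<D(r+1)$, so $|S\cap N_{a_i}|\le r$ for
some $i$. By symmetry, $\Pr(|S\cap N_{a_1}|\le r)\ge1/(2D)$. It follows that the
set
\begin{align*}
\Omega'=\Big\{a\in\Omega:\Pr\big(|S\cap N_a|\le r\mid a_1=a\big)\ge\frac1{4D}\Big\}
\end{align*}
has at least $\omega/(4D)$ elements.

\subsubsection*{Step 2: Disjoint Petals}
Fix $a\in\Omega'$. Call a value of $S$ \emph{good} if it has positive probability
given $a_1=a$ and satisfies $|S\cap N_a|\le r$. By \eqref{eq:closure}, every good
$S$ satisfies $a\notin S$ and $a\in\cl(S)$. The \emph{petal} of $S$ is
$S\setminus(G\cup N_a)$. Every element $y$ of a petal has $p_a(y)<\eta$.

Suppose that $j<m$ good sets with pairwise disjoint petals have been chosen. The
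union of these petals has at most $jM$ elements. Given $a_1=a$, the set $S$ meets
this union with probability at most $jM\eta<1/(4D)$. Hence, some good set avoids
the union. By induction, there are $m$ good sets with pairwise disjoint petals,
where a set with an empty petal may be repeated.

\subsubsection*{Step 3: Enlarging $B_0$}
Let $\Xi$ contain each element of $[K]$ independently with probability $\beta$,
and let $B_1=B_0\cup G\cup\Xi$. Fix $a\in\Omega'$. Its $m$ petals are contained in
$\Xi$ independently, each with probability at least $\beta^M$. By \eqref{eq:eta},
at least one of them is contained in $\Xi$ with probability at least $1/2$.

If this happens for the petal of a good set $S$, then
\begin{align*}
a\in\cl(S)\subseteq\cl\big(B_1\cup(S\cap N_a)\big),
\end{align*}
where $|S\cap N_a|\le r$ and $a\notin S\cap N_a$. Thus, $a\notin\Omega(B_1)$.
Since $\Omega(B_1)\subseteq\Omega$, we obtain
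\begin{align*}
\mathbb E\big[\omega-|\Omega(B_1)|\big]\ge\frac{\omega}{8D}>\frac{\varepsilon K}{16D}.
\end{align*}
Consequently,
\begin{align*}
\mathbb E[\Phi(B_1)]-\Phi(B_0)\le\frac M{\eta^3}+\beta K-\frac{\varepsilon^2K}{32D}
=\frac M{\eta^3}-\beta K .
\end{align*}
This is negative for $K>M/(\beta\eta^3)$, which contradicts the choice of $B_0$.
Lemma~\ref{le:local} follows.

\section{Proof of Theorem~\ref{th:gap}}\label{app:gap}
We have $r\ge1$ and $r\le M/D<r+1$.

For Part~1, Theorem~\ref{th:indiv} gives
$R^{\mathrm J}_{K,D,M}\ge\lambda K>K/(r+2)$. The ratio of the bound in Part~1 of
Theorem~\ref{th:ach} to this quantity is at most
\begin{align*}
\big(2\lfloor\log_2D\rfloor+6\big)\frac{r+2}{r+1}\le3\lfloor\log_2D\rfloor+9 .
\end{align*}

For Part~2, the upper bounds follow from Parts~2 and~3 of Theorem~\ref{th:ach} and
$M/D<r+1$. For the lower bound, let $\gamma\le2$ denote the bracket in
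\eqref{eq:jointbound}. The claim is trivial if $\gamma\le0$. Otherwise,
\begin{align*}
\frac MD\,\underline\delta\ge\frac{M}{D+M}\,\gamma\ge\frac r{r+1}\,\gamma
\ge\gamma-\frac2{r+1}=2-\frac1D-\epsilon_r .
\end{align*}
This completes the proof of Theorem~\ref{th:gap}.

\end{document}
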